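\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Li}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\pin}{\pi^{\rm in}}
\newcommand{\pout}{\pi^{\rm out}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Dt}{\mathsf D_{\rm trans}}
\newcommand{\Ds}{\mathsf D_{\rm self}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}

\title{Knudsen gas in an arbitrary random tube:\\ when transport diffusion equals self-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
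\maketitle

\begin{abstract}
We study non-interacting particles in a stationary ergodic tube in $\R^d$. At the walls they follow any reflection law that preserves the cosine distribution and has a uniform $L^2$ gap. For $d\ge3$ we prove that the transport diffusion coefficient and the self-diffusion coefficient exist and are equal. No invariance principle, D\"oblin condition, lower bound on the width or reversibility is assumed. The same holds for $d=2$ under a mild condition on long flights, satisfied whenever the closed tube contains no half-line. When the common value is positive, we also obtain the quenched invariance principle, the linear density profile and the limit law of the crossing time. The planar condition cannot be dropped. We construct a planar tube with the cosine law in which the quenched invariance principle and Fick's law both hold, but with different coefficients.

\medskip\noindent\textbf{Keywords:} Knudsen gas, random medium, Fick's law, self-diffusion, transport diffusion, Maxwell reflection

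\noindent\textbf{AMS subject classifications:} 60K37. Secondary: 60F17, 82C70
\end{abstract}

\section{Introduction}

The diffusivity of a dilute gas in a pore can be measured in two ways. Following one molecule in equilibrium gives the self-diffusion coefficient $\Ds$. Imposing a density difference between the ends of the pore and recording the current gives the transport diffusion coefficient $\Dt$. Since the molecules do not interact, one expects the two numbers to agree, however rough the walls are.

Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV3} proved this for the cosine reflection law in a stationary ergodic tube, under two hypotheses. The first is a quenched invariance principle, which they had obtained in \cite{CPSV2} for uniformly regular tubes. The second is their Condition~T. It requires a passage of uniformly positive width, together with a uniform D\"oblin condition if $d\ge3$ and uniformly bounded flights if $d=2$.

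For $d\ge3$ we remove both hypotheses. We also replace the cosine law by any law with a gap, for instance Maxwell's mixture of diffuse and specular reflection. The collision points then no longer form a Markov chain, and the Dirichlet principle used in \cite{CPSV3} does not apply. The same proof covers the planar tubes that satisfy Condition~F below, which allows flights of infinite variance.

One might expect the equality to hold in every planar tube where the motion is diffusive. This is false. In our example, fine screens of discs almost decouple the long flights from the rest of the gas. A tagged particle hardly ever uses these flights, yet they carry a positive fraction of the current.

Our main tool is an identity for the flux of the product of the steady density and an approximately harmonic coordinate. It is a form of the oscillating test function method of Murat and Tartar \cite{MT}. The harmonic coordinate comes from the corrector method \cite{KV,KLO}, applied to tubes in \cite{CPSV2}. We also use forward and backward martingales as in \cite{SVY}, and a comparison of non-reversible and reversible capacities in the spirit of \cite{GL}. The screens are a finite version of the Venetian blind construction behind Falconer's digital sundial \cite{Fal}.

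Several related results are known for other models. Faggionato \cite{Fag} identified the conductivity of reversible resistor networks with the homogenized matrix, under moment conditions and without ellipticity. Chumley, Feres and Zhang \cite{CFZ} related the diffusivity in straight channels to the spectrum of the reflection operator. Gallesco and Popov \cite{GP} found the limit law of the crossing time for one-dimensional walks among random conductances.

Section~\ref{s:res} gives the definitions and results, and Section~\ref{s:pre} the basic estimates. The current is computed in Section~\ref{s:cur}. Section~\ref{s:tag} treats the tagged particle and the crossing time, and Section~\ref{s:ex} the planar example.

\section{Notation and main results}\label{s:res}

\subsection{The random tube and the reflection law}

Let $d\ge2$ and let $\Xi\subset\R^{d-1}$ be a ball. A \emph{tube} is a nonempty connected open set $\omega\subset\R\times\Xi$ which, near each point of its \emph{wall} $\partial\omega$, is the region above a Lipschitz graph. As in \cite{CPSV3}, the wall is continuously differentiable at almost every point for the surface measure $\nu$. No uniformity is required. The axial coordinate of $x$ is $x_1$.

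A \emph{chord} is an ordered pair $e=(e^-,e^+)$ of wall points whose open segment lies in $\omega$. Its reversal is $\check e$, its length is $\tau(e)$, and its axial length is $\ell(e)=|e_1^+-e_1^-|$. The Liouville measure $\Li=dx\,dv/|\mathbb S^{d-1}|$ on $\omega\times\mathbb S^{d-1}$ factorizes as $m(de)\,dt$, where $t$ is arc length along $e$. The measure $m$ is invariant under reversal, and
\[
m(dx,dy)=c_dK(x,y)\,\nu(dx)\nu(dy),\qquad
K(x,y)=\gamma_d\frac{((y-x)\cdot\mathbf n_x)((x-y)\cdot\mathbf n_y)}{|x-y|^{d+1}}
\]
on chords. Here $\mathbf n$ is the inner normal, $\gamma_d$ makes $K$ a transition density, and $c_d=(\gamma_d|\mathbb S^{d-1}|)^{-1}$. Both marginals of $m$ equal $c_d\nu$. Its conditional laws $\pout_x$, given $e^-=x$, and $\pin_x$, given $e^+=x$, are the cosine distributions.

A \emph{reflection law} is a Markov kernel $P$ taking a chord that ends at $x$ to a chord that starts at $x$. We always assume that there is a constant $\beta<1$ such that, for almost every $x$,
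\begin{equation}\label{gap}
\pin_xP=\pout_x,\qquad
\operatorname{Var}_{\pin_x}(Ph)\le\beta^2\operatorname{Var}_{\pout_x}(h)\quad\text{for all }h\in L^2(\pout_x).
\end{equation}
Put $\Lambda=(1+\beta)/(1-\beta)$. The cosine law has $\beta=0$. Maxwell's law with accommodation coefficient at least $\alpha>0$ satisfies \eqref{gap} with $\beta=1-\alpha$. The kernel $P$ preserves $m$. Its adjoint $P^*$ defines the time-reversed billiard, which also satisfies \eqref{gap}.

The environment, still denoted by $\omega$, consists of the tube and the reflection law, with the usual joint measurability. Its law $\IP$ is stationary and ergodic under the axial shifts $(\theta_b)_{b\in\R}$. Let $\rho\in(0,\infty)$ be the mean volume of the tube per unit length.

The billiard started at $(x,v)$ moves with unit speed along chords $Y_0,Y_1,\dots$ that form a Markov chain with kernel $P$. Here $Y_0$ passes through $x$ in the direction $v$. Write $\xi_k=Y_k^-$, let $n(t)$ be the number of collisions up to time $t$, and let $X_t$ be the axial position. By Poincar\'e recurrence, almost no trajectory has finite total flight time, and almost every trajectory entering a bounded region leaves it again. The motion preserves $\Li$. We denote by $\mathbf P$ the law obtained by drawing $(\omega,x,v)$ from $\rho^{-1}\one\{0<x_1\le1\}\,\IP(d\omega)\Li(dx\,dv)$.

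\begin{df}
Let $\mathsf d_H(x,v)$ be the Prokhorov distance, for fixed $\omega$, between the law of $((X_{H^2t}-X_0)/H)_{t\ge0}$ started at $(x,v)$ and that of Brownian motion with variance $\hat\sigma^2t$. The \emph{quenched invariance principle} holds with $\hat\sigma>0$ if, $\IP$-a.s., $\mathsf d_H\to0$ in $\Li$-measure on bounded sets.
\end{df}

For the cosine law this is equivalent to Definition~2.2 of \cite{CPSV3}, which concerns every initial condition with a regular first collision. Indeed, from any such initial condition the law of $Y_2$ is absolutely continuous with respect to $m$.

Let $S_b^+=\{e:e_1^-\le b<e_1^+\}$, let $S_b^-$ be its reversal, and put $S_b=S_b^+\cup S_b^-$.

\medskip\noindent\textbf{Condition F.} $\mathcal N(\omega):=\int_{S_0}\ell\,dm$ is finite $\IP$-a.s.

\medskip
A chord with $\ell>t$ makes an angle $O(1/t)$ with the axis, so $m(S_0\cap\{\ell>t\})\le C\min(1,t^{1-d})$. Hence \emph{for $d\ge3$ Condition~F always holds}, and $\mathcal N$ is bounded. For $d=2$ it follows from Condition~T. It also holds if $\bar\omega$ contains no half-line, since then $\ell$ is bounded on $S_0$ by compactness.

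\subsection{The open system and the two diffusion coefficients}

Inject particles through the section $x_1=0$, along the chords of $S_0^+$, as a Poisson process of intensity $m(de)\,dt$. Remove them when they leave the slab $0<x_1\le H$. This is the injection of \cite{CPSV3} with reservoir density $\lambda=1$. If injection has been going on since time $-\infty$, the particles form a Poisson process of intensity $u_H\Li$. Here $u_H(x,v)$ is the probability that the backward trajectory leaves the slab on the left.

The current $J_H$ is the mean number of particles leaving on the right per unit time. It cannot increase when the slab is enlarged at either end. We set
\[
\Dt=\rho^{-1}\lim_{H\to\infty}HJ_H .
\]

\begin{theo}\label{t:main}
Let $d\ge3$, or let $d=2$ and assume Condition~F. There is a constant $D\in[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $HJ_H\to\rho D$, $\IP$-a.s.
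\item[(ii)] Under $\mathbf P$, $X_t/\sqrt t$ converges in law to a centred normal variable of variance $2D$. If $\IE\mathcal N<\infty$, in particular if $d\ge3$, then $\mathbf E(X_t-X_0)^2/(2t)\to D$.
\item[(iii)] If $D_{\cos}$ is the value for the cosine law in the same tube, then $\Lambda^{-1}D_{\cos}\le D\le\Lambda D_{\cos}$. Both constants are optimal.
\end{itemize}
\end{theo}

Thus $\Dt=\Ds=D$. Part (iii) shows that Smoluchowski's factor $(2-\alpha)/\alpha$ for Maxwell's law in a straight pipe \cite{Sm} is an upper bound in every tube. Some assumption like $\beta<1$ is needed, since a specular cylinder transmits every particle.

\begin{theo}\label{t:qip}
If $D>0$ in Theorem~\ref{t:main}, then the quenched invariance principle holds with $\hat\sigma^2=2D$, and
\begin{equation}\label{profile}
\frac1H\int_{0<x_1\le H}\Big|u_H-\Big(1-\frac{x_1}H\Big)\Big|\,d\Li\to0\qquad\IP\text{-a.s.}
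\end{equation}
\end{theo}

By \eqref{profile}, the rescaled density gradient of \cite{CPSV3} equals $\rho$, so the two definitions of $\Dt$ agree. If the quenched invariance principle is assumed, as it is there, then Theorem~\ref{t:main}(ii) forces $2D=\hat\sigma^2$. So these results contain Theorem~2.7 of \cite{CPSV3}, and Condition~T can be deleted from that theorem when $d\ge3$. When $d=2$ it cannot.

\begin{theo}\label{t:ex}
There is a stationary ergodic planar tube with the cosine law in which the quenched invariance principle holds with some $\hat\sigma\in(0,\infty)$, the profile satisfies \eqref{profile}, and
\[
\lim_{H\to\infty}HJ_H=\frac{\rho\hat\sigma^2}2+\frac2\pi\qquad\IP\text{-a.s.}
\]
Any two of its points at axial distance at most $1$ are joined inside it by a path of uniformly bounded length, as required in \cite{CPSV3}.
\end{theo}

This tube contains a straight strip. So a strip alone does not rule out the invariance principle; compare Remark~2.4 of \cite{CPSV3}. We do not classify all planar tubes that violate Condition~F, and we make no claim about the profile when $D=0$.

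\subsection{The crossing time}

Let $\mathcal T_H$ be the lifetime of one injected particle, and let $\mathfrak C_H$ be the event that it leaves on the right. This event has probability $J_H/m(S_0^+)$.

\begin{theo}\label{t:cross}
If $D>0$ in Theorem~\ref{t:main}, then $\IP$-a.s., for all $z>0$,
\[
\mathtt E_\omega\big[\exp(-z\mathcal T_H/H^2)\mid\mathfrak C_H\big]\to\frac{\sqrt{z/D}}{\sinh\sqrt{z/D}},
\qquad
\frac{\mathtt E_\omega[\mathcal T_H\mid\mathfrak C_H]}{H^2}\to\frac1{6D}.
\]
\end{theo}

The limit is the law of the time at which a three-dimensional Bessel process hits $(2D)^{-1/2}$. The limit of the mean was found, for the cosine law and under Condition~T, in Theorem~2.10 of \cite{CPSV3}.

\section{Preliminary facts: ergodicity, energy and harmonic coordinates}\label{s:pre}

For a function $\phi$ on the wall and a function $h$ on chords, write
\[
\nabla\phi(e)=\phi(e^+)-\phi(e^-),\qquad\bar\phi(e)=\tfrac12\big(\phi(e^+)+\phi(e^-)\big),\qquad\check h(e)=h(\check e).
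\]
Let $|h|_m$ be the $L^2(m)$ norm and let $W(b,b']=\{x\in\partial\omega:b<x_1\le b'\}$. The flux of $h$ through a section is $F_b(h)=\int_{S_b^+}h\,dm-\int_{S_b^-}h\,dm$.

Call $h$ \emph{balanced} at $x$ if $\pin_xh=\pout_xh$. If $h$ is balanced on a bounded set $W$ and integrable on the chords with an end in $W$, then
\begin{equation}\label{div}
\int h\,\nabla\phi\,dm=0\quad\text{for every bounded $\phi$ vanishing outside $W$.}
\end{equation}

\subsection{Stationary averages}

A function of the environment and a chord, or a wall point, is \emph{covariant} if it is unchanged when both are shifted together. For covariant $h$ put $\av h=\IE\int_{e^-\in W(0,1]}h\,dm$. By stationarity $\av{\check h}=\av h$ and $\av\tau=\rho$. For integrable $h$, the ergodic theorem gives
\begin{equation}\label{erg}
\frac1H\int_{e^-\in W(0,H]}h\,dm\to\av h\qquad\IP\text{-a.s.}
\end{equation}
Let $\HH$ be the Hilbert space of covariant chord functions with $\|h\|^2=\av{h^2}<\infty$.

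We shall also use the following consequence of Birkhoff's theorem. Suppose that $(\Delta_k(b))_{b\in\Z}$ is stationary for each $k$, and that $\Delta_k(0)\to0$ a.s.\ as $k\to\infty$. Then a.s., for each $\eps>0$ and all large $k$,
\begin{equation}\label{good}
\{b\in\Z:\Delta_k(b)\le\eps\}\ \text{ contains $0$ and has a positive density.}
\end{equation}
The ratio of consecutive elements of such a set tends to $1$ in both directions.

\begin{lmm}\label{l:irr}
If $E\subset\partial\omega$ and $\nabla\one_E=0$ $m$-a.e., then $E$ or its complement is $\nu$-null.
\end{lmm}

\begin{proof}
Fix $x\in\partial\omega$. By the Lipschitz condition, some open cone of directions points strictly into $\omega$, for a fixed distance, from all wall points near $x$. By the area formula, almost every ray from $x$ in this cone first meets the wall transversally, at a point $y$ of continuous differentiability. All wall points near $x$ then see all wall points near $y$, with $K>0$ a.e. By Fubini's theorem $\one_E$ is a.e.\ constant near $x$. So, up to null sets, $E$ and its complement are disjoint closed sets $E_0,E_1$ covering the wall.

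Suppose that both are nonempty. Since $\omega$ is connected, one of its points is equidistant from them. Hence some open ball in $\omega$ touches $E_0$ at a point $x$ and $E_1$ at a point $y$. Every segment joining an exterior point close to $x$ to an exterior point close to $y$ contains a chord from $E_0$ to $E_1$. These chords have positive measure, a contradiction.
\end{proof}

\begin{lmm}\label{l:time}
Let $\Phi(e,e')\ge0$ be covariant and put $c=\rho^{-1}\av{\int P(\cdot,de')\Phi(\cdot,e')}$. Under $\mathbf P$, the variable $t^{-1}\sum_{k<n(t)}\Phi(Y_k,Y_{k+1})$ has mean $c$ and converges a.s.\ to $c$. For $h\in\HH$,
\begin{equation}\label{max}
t^{-1}\max_{k<n(t)}\big(h(Y_k)^2+h(Y_{k+1})^2\big)\to0\quad\text{a.s.\ and in }L^1(\mathbf P).
\end{equation}
\end{lmm}

\begin{proof}
Since $\Li$ and $\IP$ are invariant, the environment seen from the particle, together with its transverse position and velocity, is a stationary Markov process under $\mathbf P$. Collisions have intensity $m(de)P(e,de')\,dt$ under $\Li$, which gives the mean.

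The indicator of an invariant set is a.e.\ a covariant chord function $h$ with $h(Y_1)=h(Y_0)$. Then $Ph=h$ and $\pin_xh=\pout_xh=:p(x)$. Both variances in \eqref{gap} equal $p(1-p)$, so they vanish, and $h=p(e^-)=p(e^+)$. By Lemma~\ref{l:irr} and the ergodicity of $\IP$, $h$ is constant. Thus the process is ergodic, and the convergence follows.

For \eqref{max}, bound the maximum of $h^2$ by $N$ plus the sum of $h^2\one\{h^2>N\}$, and let $N\to\infty$.
\end{proof}

\subsection{Energy and hitting probabilities}

Let $A,B\subset\partial\omega$ be disjoint. Assume that the chords not having both ends in $A$ or both ends in $B$ have finite total measure. Let $u(e)$ be the probability that the backward trajectory from $e$, starting with the point $e^-$, visits $A$ before $B$. Put $\mathcal J=\int_{e^+\in B}u\,dm$.

\begin{lmm}\label{l:energy}
We have $|u-\check u|_m^2\le2\Lambda\mathcal J$. If $\phi$ is bounded, equal to $0$ on $A$ and equal to $1$ on $B$, then
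\[
\mathcal J=\int u\nabla\phi\,dm\le\tfrac12\Lambda|\nabla\phi|_m^2 .
\]
\end{lmm}

\begin{proof}
On chords starting outside $A\cup B$ we have $u=P^*u$, so $u$ is balanced there. Hence $\int u\nabla\phi\,dm$ does not depend on $\phi$, and for $\phi=\one_B$ it equals $\mathcal J$.

Put $U(x)=\pout_xu$, $p=u-U(e^+)$ and $p'=u-U(e^-)$. The function $p'$ vanishes on chords starting in $A\cup B$, so \eqref{gap} for $P^*$ gives $|p'|_m\le\beta|p|_m$. Since $\bar U\nabla U$ is odd under reversal,
\[
|p|_m^2-|p'|_m^2=-2\int(u-\bar U)\nabla U\,dm=2\int u\nabla(1-U)\,dm=2\mathcal J .
\]
As $u-\check u=p-\check p'$, we get $|u-\check u|_m^2\le(|p|_m+|p'|_m)^2\le2\Lambda\mathcal J$. Finally, apply the Cauchy--Schwarz inequality to $\mathcal J=\frac12\int(u-\check u)\nabla\phi\,dm$.
\end{proof}

\begin{cor}\label{c:hit}
Let $W\subset\partial\omega$ be bounded, let $\phi:\partial\omega\to[0,1]$, and let $\mathcal A$ be a set of chords starting in $W\cap\{\phi=0\}$. Start the chain from $m|_{\mathcal A}$. The paths that hit $\{\phi=1\}$ before their $n$th return to $\mathcal A$, and no later than their first collision outside $W$, have measure at most
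\[
n\Lambda\int_{e^-\in W}(\nabla\phi)^2\,dm .
\]
\end{cor}

\begin{proof}
Keep only the chords with an end in $W$. At a point $x\notin W$, let the particle leave according to $\pout_x$ conditioned on the kept chords. This does not affect the event. The restricted measure is finite and symmetric, and \eqref{gap} holds for it. The proof of Lemma~\ref{l:energy} used nothing else, so it applies with $A=\{\phi=0\}$ and $B=\{\phi=1\}$.

By time reversal, the paths that hit $B$ before their first return to $\mathcal A$ have measure at most $\mathcal J$. Since the measure is invariant, the distribution of the chain at each return to $\mathcal A$ is dominated by $m|_{\mathcal A}$. Now sum over the $n$ excursions.
\end{proof}

\subsection{The harmonic coordinate}

A \emph{coordinate} is a wall function $s$, bounded on bounded sets, with $\nabla s\in\HH$. Let $\HH_\nabla$ be the closure in $\HH$ of the gradients of bounded covariant wall functions.

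\begin{lmm}\label{l:cell}
For every coordinate $s$ there are $w\in\nabla s+\HH_\nabla$ and $a\in\HH$ such that $w=a-Pa$, and such that $j=\frac12(a+Pa)$ is balanced and orthogonal to $\HH_\nabla$. The number
\[
\kappa=\av{j\nabla s}=\av{jw}=\tfrac12\big(\|a\|^2-\|Pa\|^2\big)
\]
satisfies $\Lambda^{-1}\kappa_{\cos}\le\kappa\le\Lambda\kappa_{\cos}$, where $\kappa_{\cos}=\frac12\operatorname{dist}(\nabla s,\HH_\nabla)^2$. Moreover, $w=\nabla(s+\chi)$ for some wall function $\chi$.
\end{lmm}

\begin{proof}
Put $Qh(e)=Ph(e)-\pout_{e^+}h$. By \eqref{gap}, $\|Q\|\le\beta$ on $\HH$, so $\mathsf A=(I+Q)(I-Q)^{-1}$ is bounded. If $w=(I-Q)a$, then
\begin{equation}\label{coer}
\av{w\,\mathsf Aw}=\|a\|^2-\|Qa\|^2\ge\Lambda^{-1}(\|a\|+\|Qa\|)^2\ge\Lambda^{-1}\max(\|w\|^2,\|\mathsf Aw\|^2).
\end{equation}
The Lax--Milgram lemma gives a unique $w\in\nabla s+\HH_\nabla$ with $j:=\frac12\mathsf Aw\perp\HH_\nabla$. This orthogonality says that $j$ is balanced.

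With $a=(I-Q)^{-1}w$ we have $j=a-w/2=Qa+w/2$. Now $\pin_xQa=0$, and $\pin_xw=-\pout_xw$ because $\check w=-w$. So balance gives $\pout_xa=0$, that is, $Qa=Pa$.

The lower bound on $\kappa$ follows from \eqref{coer}. If $w_0$ has minimal norm in $\nabla s+\HH_\nabla$, then $2\kappa=\av{w_0\mathsf Aw}\le\|w_0\|\sqrt{2\Lambda\kappa}$, which gives the upper bound.

Finally, take bounded covariant $f_n$ with $\nabla f_n\to w-\nabla s$ a.e. For almost every $x_0$, the set $E$ on which $f_n-f_n(x_0)$ converges has positive measure, and $\nabla\one_E=0$ a.e. By Lemma~\ref{l:irr} it has full measure. Let $\chi$ be the limit.
\end{proof}

Under Condition~F we make the following choice of $s$. Let $q=1$ if $\IE\mathcal N<\infty$. Otherwise let $q=c/(1+\mathcal N)$, with $c$ chosen so that $\IE q=1$. Put
\begin{equation}\label{s}
s_b=\int_0^bq(\theta_{b'}\omega)\,db',\qquad s(x)=s_{x_1}.
\end{equation}
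Then $s_b/b\to1$ as $|b|\to\infty$. Fubini's theorem and stationarity give $\IE[q\int_{S_0}|h|\,dm]=\av{|h\nabla s|}$ for covariant $h$. Taking $h=\nabla s$ shows that $\|\nabla s\|^2\le(\sup q)\,\IE[q\mathcal N]<\infty$, so $s$ is a coordinate. It follows that, for all $h\in\HH$,
\begin{equation}\label{trace}
\int_{S_0}|h|\,dm<\infty\ \text{ a.s.},\qquad\IE[qF_0(h)]=\av{h\nabla s}.
\end{equation}
By \eqref{div}, $F_b(j)$ does not depend on $b$. By ergodicity it is deterministic, so \eqref{trace} gives
\begin{equation}\label{flux}
F_b(j)=\kappa\quad\text{for all }b.
\end{equation}

\section{On the stationary current}\label{s:cur}

Let $H$ be a positive integer and let $W=W(0,H]$. We use Lemma~\ref{l:energy} with $A=\{x_1\le0\}$ and $B=\{x_1>H\}$, so that $u=u_H$ in the slab and $\mathcal J=J_H$.

Let $J_H^{\rm dir}=m(S_0^+\cap S_H^+)$ be the flux of particles that cross without a collision. Let $\OO_0$ and $\OO_H$ be the sets of chords from $W$ to $A$ and from $W$ to $B$. By \eqref{div},
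\begin{equation}\label{Jp}
J_H':=J_H-J_H^{\rm dir}=\int_{\OO_H}u\,dm=\int_{\OO_0}(1-u)\,dm .
\end{equation}
The next statement serves for both Theorem~\ref{t:main} and Theorem~\ref{t:ex}.

\begin{prop}\label{p:cur}
Let $s$ be a coordinate, and let $s_b$ be random numbers with $s_0=0$ and $s_b/b\to1$. Put $h_b=|\bar s-s_b|+|j|$. Suppose that, almost surely,
\begin{itemize}
\item[(C1)] $\int_{\OO_0}(\check j-j)\,dm\to\kappa$ and $HJ_H^{\rm dir}\to\kappa_0<\infty$ as $H\to\infty$;
\item[(C2)] for some $\Delta_k(b)$ as in \eqref{good} and all $k,H$,
\[
\int_{\OO_H}u\,(h_H-k)_+\,dm\le\Delta_k(H),\qquad\int_{\OO_0}(1-u)(h_0-k)_+\,dm\le\Delta_k(0).
\]
\end{itemize}
Then $HJ_H\to\kappa+\kappa_0$ a.s., as $H\to\infty$ through the reals.
\end{prop}

\begin{proof}
Fix $\eps>0$. Choose a bounded covariant $f$ such that $G=s+f$ and $r=w-\nabla G$ satisfy $\|r\|\le\eps$. Put $\psi=\bar G+j$. Then
\[
\psi+\tfrac12r=G(e^-)+a,\qquad\psi-\tfrac12r=G(e^+)+Pa=P(\psi+\tfrac12r).
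\]
Let $\eta=\one_W$. All these functions are integrable on the chords with an end in $W$, and $u=P^*u$ on the chords starting in $W$. Therefore
\[
\int\eta(e^-)\,u\,(\psi+\tfrac12r)\,dm=\int\eta(e^+)\,u\,(\psi-\tfrac12r)\,dm ,
\]
that is, $\int u\psi\nabla\eta\,dm=\int\bar\eta ur\,dm$. On chords entering $W$, $u$ equals $1$ if they come from $A$ and $0$ if they come from $B$. Since $\check\psi-\psi=\check j-j$ and $\check r=-r$, we obtain
\begin{equation}\label{key}
\int_{\OO_H}u\psi\,dm-\int_{\OO_0}(1-u)\psi\,dm=\int_{\OO_0}(\check j-j)\,dm-\frac12\int\bar\eta\,(u-\check u)\,r\,dm .
\end{equation}
By \eqref{erg}, $\int\bar\eta r^2dm\le2\eps^2H$ for large $H$. By Lemma~\ref{l:energy}, the last term of \eqref{key} is then at most $\eps\sqrt{\Lambda HJ_H}$ in absolute value.

Choose $k$ as in \eqref{good}, and let $H\to\infty$ in the set given there. Since $|\psi-s_b|\le\sup|f|+h_b$, the hypotheses together with \eqref{Jp} and \eqref{key} yield
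\[
|s_HJ_H'-\kappa|\le2(k+\sup|f|)J_H'+2\eps+\eps\sqrt{\Lambda HJ_H}+o(1).
\]
So $HJ_H$ is bounded along this set, and each of its limit points $y$ satisfies
\[
|y-\kappa-\kappa_0|\le2\eps+\eps\sqrt{\Lambda y}.
\]
Consecutive elements of the set have ratio tending to $1$, and $J_H$ is monotone. Hence the same bound holds for all limit points along the reals. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i) and (iii)]
Take $s$ from \eqref{s} and put $D=\kappa/\rho$. We have $HJ_H^{\rm dir}\le\int_{S_0}\ell\,\one\{\ell\ge H\}\,dm\to0$. The other half of (C1) follows from \eqref{trace}, \eqref{flux} and dominated convergence. By \eqref{trace}, (C2) holds with $\Delta_k(b)=\int_{S_b}(|\nabla s|+|j|-k)_+\,dm$. This proves (i).

Lemma~\ref{l:cell} gives the bounds in (iii). To see that they are attained, take a circular cylinder in $\R^3$. With probability $\beta$ reflect specularly, and otherwise use the cosine law. Then $\nabla x_1$ is balanced and $Q\nabla x_1=\beta\nabla x_1$, so $w=\nabla x_1$ and $\kappa=\Lambda\kappa_{\cos}$. Replacing specular reflection by reversal of the velocity gives $Q\nabla x_1=-\beta\nabla x_1$ and $\kappa=\Lambda^{-1}\kappa_{\cos}$.
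\end{proof}

\section{Proofs of the results on self-diffusion and crossing}\label{s:tag}

For any coordinate $s$, consider the locally square integrable martingale
\begin{equation}\label{mart}
M_n=\sum_{k<n}\big(a(Y_{k+1})-Pa(Y_k)\big)=\sum_{k<n}w(Y_k)+a(Y_n)-a(Y_0).
\end{equation}
Let $V_n$ be the sum of the conditional variances of its first $n$ increments. Each $n(t)$ is a stopping time. By Lemma~\ref{l:time}, $\mathbf EM_{n(t)}^2=2\kappa t/\rho$ and $V_{n(t)}/t\to2\kappa/\rho$ a.s. The same lemma shows that, for each $\eps>0$, increments larger than $\eps\sqrt t$ contribute $o(t)$ to $V_{n(t)}$.

These two almost sure properties are the hypotheses of the martingale functional central limit theorem \cite[Theorem~3.2]{He}. Hence, for almost every $(\omega,x,v)$,
\begin{equation}\label{fclt}
(M_{n(H^2t)}/H)_{t\ge0}\ \text{ converges in law to Brownian motion with variance }2\kappa t/\rho .
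\end{equation}

\subsection{Proof of Theorem~\ref{t:main}(ii)}

\begin{lmm}\label{l:fb}
If $r\in\HH$ and $\check r=-r$, then $\mathbf E\big(\sum_{k<n(t)}r(Y_k)\big)^2\le Ct\|r\|^2$, where $C$ depends only on $\beta$ and $\rho$.
\end{lmm}

\begin{proof}
Let $L=2I-P-P^*$ and
\[
\mathcal E(h)=\av{hLh}=\|h\|^2-\|Ph\|^2+\|h-Ph\|^2 .
\]
The same identity holds with $P^*$ in place of $P$. Put $h^\circ(x)=\pout_xh$. By \eqref{gap},
\[
(1-\beta^2)\|h-h^\circ(e^-)\|^2\le\mathcal E(h),\qquad\|h-h^\circ(e^+)\|\le\|h-Ph\|+\beta\|h-h^\circ(e^-)\| .
\]
Hence $\|h-\check h\|^2\le C\mathcal E(h)$, and so $\av{rh}^2\le C\|r\|^2\mathcal E(h)$.

Take $h=(\delta+L)^{-1}r$. From $\delta\|h\|^2+\mathcal E(h)=\av{rh}$ we see that both terms on the left are at most $C\|r\|^2$. In particular $Lh\to r$ in $\HH$ as $\delta\to0$. Now write
\begin{align*}
\sum_{k<n}Lh(Y_k)={}&\sum_{k<n}\big(h(Y_{k+1})-Ph(Y_k)\big)+\sum_{k<n}\big(h(Y_k)-P^*h(Y_{k+1})\big)\\
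&+(h-P^*h)(Y_0)-(h-P^*h)(Y_n).
\end{align*}
At $n=n(t)$ the first sum is a stopped martingale, with second moment at most $t\mathcal E(h)/\rho$. The second sum is the corresponding martingale for the path on $[0,t]$ run backwards, and it obeys the same bound. The last line vanishes if $n(t)=0$. Otherwise its square is at most twice the sum of $(h-P^*h)^2$ over the chords visited, which Lemma~\ref{l:time} controls.

Thus the sum of $Lh$ has second moment at most $Ct\|r\|^2$. Apply Fatou's lemma along a sequence for which $Lh\to r$ a.e.
\end{proof}

Take $s$ from \eqref{s}. Write $\nabla s=w-\nabla f-r$, with $f$ bounded and $\|r\|$ arbitrarily small. By \eqref{mart}, \eqref{max} and Lemma~\ref{l:fb},
\[
\mathbf E\big(s(\xi_{n(t)})-s(\xi_0)-M_{n(t)}\big)^2=o(t).
\]
On $\{n(t)\ge1\}$, \eqref{max} allows us to replace $s(\xi_{n(t)})-s(\xi_0)$ by $s_{X_t}-s_{X_0}$. Since $\mathbf P(n(t)=0)\to0$ and $s_b/b\to1$, the central limit theorem follows from \eqref{fclt}.

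If $\IE\mathcal N<\infty$, then $s_b=b$ and $\av{\ell^2}<\infty$. The event $\{n(t)=0\}$ contributes at most $\rho^{-1}\av{\tau\,(t\ell/\tau)^2\one\{\tau>t\}}=o(t)$ to the mean square displacement. So the latter equals $2Dt+o(t)$.\qed

\subsection{The quenched invariance principle}

\begin{prop}\label{p:qip}
Let $s$ be a coordinate with $\kappa>0$. Suppose that, almost surely,
\begin{itemize}
\item[(Q1)] for each $\delta\in(0,1)$ and all large $H$ there are $\phi_H:\partial\omega\to[0,1]$, equal to $1$ where $|s(x)-x_1|>\delta(H+|x_1|)$, vanishing on any given bounded set for large $H$, and with $|\nabla\phi_H|_m^2=o(1/H)$;
\item[(Q2)] $|\chi|\le R+o(H)$ uniformly on $W(-H,H]$, for some finite wall function $R$ that is covariant under integer shifts.
\end{itemize}
Then the quenched invariance principle holds with $\hat\sigma^2=2\kappa/\rho$.
\end{prop}

\begin{proof}
Put $g=s+\chi$. The position $X_t$ lies between $(\xi_{n(t)})_1$ and $(\xi_{n(t)+1})_1$. Also $n(t)<n(2t)$ for large $t$, because $V_{n(t)}\sim\hat\sigma^2t$. By \eqref{max}, \eqref{mart} and \eqref{fclt}, it therefore suffices to prove that
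\begin{equation}\label{close}
H^{-1}\max_{k\le n_H}|g(\xi_k)-(\xi_k)_1|\to0\ \text{ in probability},\qquad n_H=n(t_0H^2),
\end{equation}
for every $t_0$, almost every $\omega$ and every absolutely continuous initial law.

The function $\Psi=g(e^-)+a$ satisfies $P\Psi=\Psi$ and $\Psi(Y_n)-\Psi(Y_0)=M_n$. Let
\[
\gamma=P\sqrt{1+\Psi^2}-\sqrt{1+\Psi^2}\ge0 .
\]
By strict convexity, $\gamma>0$ wherever the next increment of $M$ has positive variance. Since $V_n\to\infty$, the chain reaches $\{\gamma>0\}$, and its law at that time is absolutely continuous. A finite initial part of the path does not affect \eqref{close}. So we may start from the normalized restriction of $m$ to
\[
\mathcal A=\{e:\gamma(e)\ge1/l,\ |e_1^-|\le l,\ |\chi(e^-)|\le l\},\qquad l\text{ fixed.}
\]

We first bound the number of visits to $\mathcal A$. Let $\sigma$ be the first $n$ with $V_{n+1}>2\hat\sigma^2t_0H^2$. It is a stopping time, and $\sigma\ge n_H$ with probability tending to $1$. Optional stopping gives
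\[
\mathtt E_\omega\sum_{k<\sigma}\gamma(Y_k)\le\mathtt E_\omega|M_\sigma|\le CH .
\]
Given $\eps>0$, we can thus choose an integer $N\ge1$ with the following property. For large $H$, with probability at least $1-\eps$, there are fewer than $NH$ visits to $\mathcal A$ before step $n_H$, and $|g(\xi_k)|\le NH/2$ for all $k\le n_H$.

Next fix $\delta\le1/20$, let $W=W(-NH,NH]$, and put
\[
\phi'=\min\big(1,(|\chi|/(\delta H)-2)_+\big).
\]
Its gradient vanishes unless $|\chi(e^-)|>\delta H$ or $|\nabla\chi|>\delta H$. By (Q2), for any fixed $k$ and large $H$,
\[
\int_{e^-\in W}(\nabla\phi')^2dm\le(\delta H)^{-2}\int_{e^-\in W}(\nabla\chi)^2\,\one\{R(e^-)+|\nabla\chi|>k\}\,dm .
\]
Since $\nabla\chi\in\HH$, Birkhoff's theorem followed by $k\to\infty$ shows that the left side is $o(1/H)$.

Apply Corollary~\ref{c:hit} to $\phi=\max(\phi',\phi_H)$, with $\lceil NH\rceil$ excursions. Outside a further event of probability $o(1)$, we have $\phi(\xi_k)<1$ for all $k\le n_H$, up to and including the first collision outside $W$. At such a point $x=\xi_k$,
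\[
|g(x)-x_1|\le4\delta H+\delta|x_1| .
\]
Together with $|g(x)|\le NH/2$, this forces $|x_1|<NH$. So the path stays in $W$, and the maximum in \eqref{close} is at most $(N+4)\delta H$. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:qip} and~\ref{t:cross}}

\begin{proof}[Proof of Theorem~\ref{t:qip}]
For the coordinate \eqref{s}, (Q1) holds with $\phi_H=0$. To check (Q2), let $\chi_b$ be the least median of $\chi$ on $W(b,b+1]$, and put
\[
\Delta_k(b)=\int_{S_b}|j|\,\one\{\max_\pm|\chi(e^\pm)-\chi_b|>k\}\,dm .
\]
By \eqref{trace} and \eqref{good}, there is a least integer $k$ for which $\mathcal G=\{b\in\Z:\Delta_k(b)\le\kappa/2\}$ has positive density. We claim that $\chi_b=o(|b|)$ along $\mathcal G$. By symmetry we consider $b\to+\infty$.

Fix $\delta>0$ and a bounded covariant $f$ with $\|j\|\,\|\nabla(\chi-f)\|<\delta\kappa/4$. Put $\phi=\min(1,|\chi-f|/(\delta b))$ and $\eta=\one_{W(0,b]}$. Applying \eqref{div} to $\eta\phi$, and then \eqref{erg}, we get for large $b$
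\[
F_b(j\bar\phi)-F_0(j\bar\phi)=\int\bar\eta\,j\,\nabla\phi\,dm\le\kappa/4 .
\]
By dominated convergence $F_0(j\bar\phi)\to0$. On the other hand, if $b\in\mathcal G$ is large and $|\chi_b|\ge2\delta b$, then \eqref{flux} gives $F_b(j\bar\phi)\ge\kappa-\Delta_k(b)\ge\kappa/2$. This contradiction proves the claim.

Now (Q2) holds with $R(x)=|\chi(x)-\chi_{b(x)}|$, where $b(x)$ is the first element of $\mathcal G$ to the right of $x_1$. Proposition~\ref{p:qip} gives the invariance principle.

By \eqref{Jp}, the current of the time-reversed billiard is $\int_{S_0^-}(1-u)\,dm=J_H$. So the reversed billiard has the same $D$, and it also satisfies the invariance principle. Let $\mathsf d_H^*$ be the Prokhorov distance for the backward trajectory. The variables
\[
\sup_{H\ge H_0}\int_{0<x_1\le1}(\mathsf d_H+\mathsf d_H^*)\,d\Li
\]
are bounded and tend to $0$ a.s.\ as $H_0\to\infty$. Applying Birkhoff's theorem to them gives
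\begin{equation}\label{avg}
\frac1H\int_{0<x_1\le H}(\mathsf d_H+\mathsf d_H^*)\,d\Li\to0\qquad\IP\text{-a.s.}
\end{equation}
The time and side of exit from $(-y,1-y)$ are jointly continuous in $y\in(0,1)$ and the path, at almost every Brownian path. Brownian motion exits on the left with probability $1-y$. Hence \eqref{avg} implies \eqref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cross}]
Let $t^-$ and $t^+$ be the backward and forward exit times from the slab. Count the particles of the steady state that are in the course of a crossing, each weighted by a function of its total lifetime. For $z\ge0$ this gives
\begin{multline*}
J_H\,\mathtt E_\omega\big[\mathcal T_H\exp(-z\mathcal T_H/H^2)\mid\mathfrak C_H\big]\\
=\int_{0<x_1\le H}\mathtt E_\omega^{x,v}\big[\exp(-zt^-/H^2);\text{left}\big]\;\mathtt E_\omega^{x,v}\big[\exp(-zt^+/H^2);\text{right}\big]\,d\Li .
\end{multline*}
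We used that past and future are independent given the present.

Put $\zeta=\sqrt{z/D}$. By \eqref{avg}, the ergodic theorem for the volume, and $HJ_H\to\rho D$,
\[
\mathtt E_\omega\Big[\frac{\mathcal T_H}{H^2}\exp\Big(-\frac{z\mathcal T_H}{H^2}\Big)\Bigm|\mathfrak C_H\Big]\to\frac1D\int_0^1\frac{\sinh(\zeta(1-y))\sinh(\zeta y)}{\sinh^2\zeta}\,dy=-\frac{d}{dz}\,\frac{\zeta}{\sinh\zeta}.
\]
At $z=0$ the integrand is $y(1-y)$, and the limit is $1/(6D)$. The left side decreases in $z$, so we may integrate over $[0,z]$ by dominated convergence.
\end{proof}

\section{A planar tube with two different diffusion coefficients}\label{s:ex}

\subsection{Screens}

We measure sets of lines by the motion-invariant measure. Up to a constant, integrating against $m$ means summing over the chords on a line and then integrating over directed lines.

\begin{lmm}\label{l:screen}
Let $S$ be a segment, $V$ a neighbourhood of $S$, and $E$ a measurable set of lines meeting $S$. For every $\eps>0$ there are finitely many disjoint closed discs in $V$ such that the set of lines meeting them differs from $E$ by measure less than $\eps$.
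\end{lmm}

\begin{proof}
It suffices to use finitely many segments instead of discs. Indeed, we can make the segments disjoint by deleting short pieces, and then replace each by a row of small discs with gaps of small total length. By approximation and taking unions, we may also assume that $E$ consists of all lines meeting $S$ with direction in an arc $I=[\alpha,\alpha']$ that avoids the direction of $S$. Directions are taken modulo $\pi$.

Let $\vartheta\ne\vartheta'$ lie in $(\alpha',\alpha+\pi)$. A segment of direction $\vartheta$ can be \emph{turned} to direction $\vartheta'$ as follows. Cut it into short pieces $AB$. Complete each piece to a triangle $ABC$ in which $AC$ has direction $\vartheta'$, while $BC$ has direction $\alpha$ if $\vartheta<\vartheta'$ and $\alpha'$ otherwise. Keep only the sides $AC$. Every line with direction in $I$ that meets $AB$ also meets $AC$. The new segments lie as close to the old one as we wish. If $\vartheta<\vartheta'$, then $|AC|\sin(\vartheta'-\alpha)=|AB|\sin(\vartheta-\alpha)$.

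Turn $S$ to direction $\alpha'+\delta$, and then in $n$ equal steps to $\alpha+\pi-\delta$. Every generation has total length at most $C(\delta)$. So its projection along any direction within $\pi/n$ of its own has length at most $C(\delta)\pi/n$. Keep all later generations so close to it that their projections obey twice this bound.

Every line of $E$ meets the last generation. The lines meeting it with direction outside $I$ have measure $O(\delta)+O(C(\delta)/n)$. Those with direction in $I$ that miss $S$ have arbitrarily small measure. Choose $\delta$ small and then $n$ large.
\end{proof}

\subsection{Construction of the tube}

Let $\mathbb L_0=\Z+\frac12$. Let $\mathbb L_{k+1}$ be one of the two translates of $2^{k+1}\Z$ contained in $\mathbb L_k$, chosen by independent fair coins. This sequence is ergodic under integer shifts, and $\bigcap_k\mathbb L_k=\emptyset$ a.s.

An independent uniform translation by less than $1$ will make the tube stationary and ergodic under all shifts. It changes neither the averages $\av\cdot$ nor the invariance principle. By monotonicity it does not change $\lim HJ_H$ either. We therefore omit it.

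Start with the strip $\R\times(-3,3)$. For each $y\in\mathbb L_k\setminus\mathbb L_{k+1}$, remove the two closed triangles with bases $[y-\frac1{10},y+\frac1{10}]\times\{\pm3\}$ and apexes $(y,\pm(1+2^{-k}))$. Such a triangle $T$ is a \emph{tooth} of level $k$ and position $z_T=y$. Call the resulting tube $\omega^0$, and call its chords \emph{base chords}. The \emph{zone} $Z_T$ is the $\delta_T$-neighbourhood of $T$ in the maximum norm, where $\delta_T\le2^{-k}/100$ is chosen below.

Above the points of $\mathbb L_{k+1}$ the tube has $|x_2|<1+2^{-k-1}$. So a base chord that meets a zone of level $k$ and has $\ell>2^{k+2}$ has slope at least $2^{-2k-3}$ in absolute value. Hence
\begin{equation}\label{range}
\ell\le48\cdot4^k\quad\text{for every base chord meeting a zone of level $k$.}
\end{equation}
Similarly $\ell\le6$ for base chords with an end on $|x_2|=3$.

Two teeth at different positions are \emph{partners} if a base chord joins them. Each tooth has finitely many partners. For partners we write $n=n(T,T')=|z_T-z_{T'}|$.

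\begin{lmm}\label{l:coat}
One can remove finitely many disjoint closed discs from each $Z_T\cap\omega^0$, covariantly, so that the resulting tube $\omega$ has the following property. For every ordered pair of partners there are a function $\varphi_{TT'}$ with values in $[0,1]$, supported in $Z_T$, and a set $\BB_{TT'}$ of chords from $Z_T$ to $Z_{T'}$. The supports are pairwise disjoint, and $\BB_{T'T}$ is the reversal of $\BB_{TT'}$. With $\BB=\bigcup\BB_{TT'}$ and a deterministic $C$,
\begin{itemize}
\item[(a)] $\varphi_{TT'}(e^-)=1$ for $e\in\BB_{TT'}$;
\item[(b)] $\int_{\BB^c}(\nabla\varphi_{TT'})^2dm\le Cn^{-20}$;
\item[(c)] $m\big((S_b\setminus\BB)\cap\{\ell\ge t\}\big)\le Ct^{-20}$ for $b\in\Z$ and $t\ge1$.
\end{itemize}
\end{lmm}

\begin{proof}
Fix a tooth $T$ of level $k$. We choose its discs using only $\omega^0$ within distance $50\cdot4^k$ of $T$. Up to translation there are countably many such configurations, so the choice can be made covariantly.

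As $\delta_T\to0$, the base chords that meet $Z_T$ but not $T$, or have both ends in $Z_T$, have measure tending to $0$. Fix $\delta_T$ so that this measure is below $\frac12 4^{-30k}$.

Define the \emph{depth} of a point $x$ as $(1-\operatorname{dist}_\infty(x,T)/\delta_T)_+$. Since $T$ is convex, depth is unimodal along every line and monotone along every chord with an end on $T$. Give the partners $T'$ distinct numbers $t_{T'}\in(0,1)$. Let $\varphi_{TT'}$ be a trapezoidal function of depth, equal to $1$ near $t_{T'}$, these functions having disjoint supports in $(0,1)$. Each has variation at most $4$ along any line. For a base chord $e$ with an end on $T$, put $t(e)=t_{T'}$ if its other end is on a partner $T'$, and $t(e)=0$ otherwise.

Let $p$ be large. The curves of depth $i/p$ in $\omega^0$, for $0<i<p$, are polygonal. Shorten their sides slightly. Enclose the sides in disjoint convex open subsets of $\omega^0$ on which the depth is within $1/(2p)$ of $i/p$. For each side, apply Lemma~\ref{l:screen} to the lines that cross it along a base chord $e$ with an end on $T$ and $t(e)\le i/p$.

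Take all errors small enough. Then, apart from an \emph{exceptional} set of measure at most $4^{-30k}$, every base chord $e$ meeting $Z_T$ has an end on $T$ and behaves as follows when followed towards $T$. It enters $Z_T$, and it meets the first disc there at a depth within $2/p$ of $t(e)$. The discs cut the remainder into pieces along each of which the depth changes by at most $2/p$.

For large $p$, these inner pieces contribute at most $4^{-30k}$ to each $|\nabla\varphi_{TT'}|_m^2$. Also, at the first disc, $\varphi_{TT'}$ equals $1$ if $e$ comes from $T'$ and $0$ otherwise.

Do this for every tooth. A base chord from $T$ to $T'$ that is exceptional for no tooth has exactly one piece going from $Z_T$ to $Z_{T'}$. Let $\BB_{TT'}$ consist of these pieces. Then (a) holds.

By \eqref{range}, the base chords in $S_b$ with $\ell\ge t/2$ that are exceptional for some tooth have measure at most
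\[
\sum_{k:\ 48\cdot4^k\ge t/2}C4^k\,4^{-30k}\le Ct^{-20}.
\]
This gives (c), because every base chord with $\ell>6$ joins two partners. The integral in (b) comes only from inner pieces, from base chords exceptional for $T$, and from exceptional base chords joining $T$ and $T'$. Since $n\le C4^k$, each of the three contributions is at most $Cn^{-20}$.
\end{proof}

The tube $\omega$ is Lipschitz and connected, and it contains $\R\times(-1,1)$. Two of its points at axial distance at most $1$ are joined in $\omega^0$ by two vertical segments and a piece of the axis. Detours around the disjoint discs at most double the length of this path. This gives the last assertion of Theorem~\ref{t:ex}.

\subsection{Proof of Theorem~\ref{t:ex}}

We use the cosine law in $\omega$. Let $z(x)=\lceil x_1\rceil-\frac12$, and put
\[
s=z+\frac12\sum_{(T,T')}(z_{T'}-z_T)\,\varphi_{TT'},\qquad
\Theta=\Big(|\nabla z|+\sum_{(T,T')}n\,|\nabla\varphi_{TT'}|\Big)\one_{\BB^c}.
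\]
By (a), $s=(z_T+z_{T'})/2$ at both ends of a chord of $\BB_{TT'}$. So $\nabla s=0$ on $\BB$, and $|\nabla s|\le\Theta$ everywhere. A tooth has at most four partners at a given distance, so (b) and (c) give $\Theta\in\HH$. Thus $s$ is a coordinate.

\medskip\noindent\emph{The invariance principle.}
For $b\in\Z$ let $I_b^\pm=[b-\frac1{100},b+\frac1{100}]\times\{\pm3\}$. Every point of $I_b^-$ sees all of $I_b^+$ and $I_{b+1}^+$, with $K$ bounded below. Write $[G]_b$ for the average of a wall function $G$ on $I_b^+$. Then
\[
\IE\big|[G]_1-[G]_0\big|\le C\|\nabla G\|\quad\text{whenever }\nabla G\in\HH .
\]
The increment $[G]_1-[G]_0$ has mean zero if $G$ is bounded and covariant. By this inequality the same is true for $G=\chi$. The increment of $s+\chi$ therefore has mean $1$, so $w\ne0$ and $\kappa>0$. Birkhoff's theorem gives $[\chi]_b=o(|b|)$. Hence (Q2) holds with $R(x)=|\chi(x)-[\chi]_{\lceil x_1\rceil}|$.

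For (Q1), let $\delta H\ge2$. If $|s(x)-x_1|>\delta(H+|x_1|)$, then $n\varphi_{TT'}(x)>\delta(H+|z_T|)$ for some pair of partners. So we may take
\[
\phi_H=\min\Big(1,\sum_{(T,T'):\ n\ge\delta(H+|z_T|)}n\,(\varphi_{TT'}+\varphi_{T'T})\Big).
\]
Each summand has zero gradient on $\BB$, and there are $O(n/\delta)$ summands for each $n\ge\delta H$. By (b), $|\nabla\phi_H|_m=O(H^{-7})$. Since each tooth has finitely many partners, $\phi_H$ eventually vanishes on any bounded set.

Proposition~\ref{p:qip} gives the invariance principle with $\hat\sigma^2=2\kappa/\rho$. The cosine law is its own time reversal, so \eqref{avg} and \eqref{profile} follow as before.

\medskip\noindent\emph{The current.}
We check the hypotheses of Proposition~\ref{p:cur} with $s_b=b$. A line whose heights at $0$ and $H$ lie in $(-1,1)$ crosses the slab freely. Conversely, for each fixed $k$ and large $H$, a free line has both heights at most $1+2^{-k}+6\cdot2^k/H$ in absolute value. Hence
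\[
HJ_H^{\rm dir}\to\frac{2^2}{2\pi}=\frac2\pi .
\]

If $h$ is balanced on the wall in $Z_T$, then \eqref{div} and (a) give
\begin{equation}\label{net}
\int_{\BB_{TT'}}(h-\check h)\,dm=\int_{\BB^c}h\,\nabla\varphi_{TT'}\,dm .
\end{equation}
Let $j_{TT'}=-j_{T'T}$ be this quantity for $h=j$. By (b), $\IE|j_{TT'}|\le Cn^{-10}$, where teeth are labelled by position and side, and $j_{TT'}=0$ for non-partners. Also, for every $h\in\HH$,
\begin{equation}\label{off}
\IE\int_{S_0\setminus\BB}|h|\,dm=\av{|h\nabla z|\one_{\BB^c}}<\infty .
\end{equation}
Therefore
\[
F_b'=F_b(j\one_{\BB^c})+\sum_{z_T<b<z_{T'}}j_{TT'}
\]
converges absolutely, a.s.\ and in $L^1$, and $\int_{\OO_0}(\check j-j)\,dm\to F_0'$ as $H\to\infty$. By \eqref{div}, $F_b'$ does not depend on $b\in\Z$, so it equals its mean. Stationarity and \eqref{net} give
\[
\IE F_0'=\av{j\,\nabla z\,\one_{\BB^c}}+\frac12\,\IE\sum_{z_T=1/2}\ \sum_{T'}(z_{T'}-z_T)\,j_{TT'}=\av{j\nabla s}=\kappa .
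\]
This proves (C1).

For (C2), suppose that $T$ lies in the slab and $T'$ to its right. Then $\check u=0$ on $\BB_{TT'}$. By \eqref{net}, (b) and Lemma~\ref{l:energy},
\[
\int_{\BB_{TT'}}u^2\,dm\le\int_{\BB_{TT'}}u\,dm=\frac12\int_{\BB^c}(u-\check u)\nabla\varphi_{TT'}\,dm\le Cn^{-10}.
\]
The same bound holds for $1-u$ when $T'$ lies to the left of the slab. By the Cauchy--Schwarz inequality, both inequalities of (C2) hold with
\[
\Delta_k(b)=\int_{S_b\setminus\BB}(h_b-k)_+\,dm+C\sum_{\BB_{TT'}\subset S_b}n^{-5}\Big(\int_{\BB_{TT'}}(h_b-k)_+^2\,dm\Big)^{1/2}.
\]
On $S_b\setminus\BB$ we have $h_b\le\Theta+|j|$, so the first term is finite by \eqref{off}. On $\BB_{TT'}\subset S_b$ we have $h_b\le n+|j|$, and there are at most $8n$ such sets for each $n$. So for $k=0$ the series has mean at most $C\sum_nn^{-3}$. By dominated convergence, $\Delta_k(0)\to0$ a.s.

Proposition~\ref{p:cur} now gives $HJ_H\to\kappa+2/\pi=\rho\hat\sigma^2/2+2/\pi$.\qed

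\end{document}
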